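\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\End}{\mathcal End}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}

\begin{document}

\title[Fundamental group schemes of moduli of sheaves]{Fundamental Group Schemes of Moduli Spaces of Sheaves on a Smooth Projective Surface}
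\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. Let $M_c$ be the moduli space of semistable sheaves on $X$ of rank $r\geq 2$, with fixed determinant and second Chern class $c$. We prove that for large $c$ the $S$-fundamental group scheme of $M_c$ is the abelianization of that of $X$. The same follows for the Nori and \'etale fundamental group schemes. There is no condition on $X$ or on $p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a connected and reduced projective scheme over an algebraically closed field. Nori \cite{No} attached to $Y$ a profinite group scheme $\pi^N(Y)$, which classifies torsors under finite group schemes. It is a quotient of the $S$-fundamental group scheme $\pi^S(Y)$, whose representations are the numerically flat bundles on $Y$. The latter is due to Biswas, Parameswaran and Subramanian \cite{BPS} for curves, and to Langer \cite{La4,La5} in general. In positive characteristic both group schemes detect infinitesimal torsors, which the \'etale fundamental group does not see.

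Let $X$ be a smooth projective surface. Gieseker and Li \cite{GL} and O'Grady \cite{OG} proved that the moduli spaces of semistable sheaves on $X$ are irreducible when the second Chern class is large. Langer \cite{La3} extended this to positive characteristic. The next question is to find their fundamental groups. In rank one the moduli space is the Hilbert scheme of points, and the answer is the abelianized fundamental group of $X$. This is proved in \cite{Be} over $\mb C$, in \cite{BH} for $\pi^{\et}$, and in \cite{PS} for $\pi^S$ and $\pi^N$ when $p>3$. For Quot schemes of torsion quotients on a curve, see \cite{GS}. Over $\mb C$, Li \cite{Li} computed the first two Betti numbers in rank two, and Taubes \cite{Ta} described the topology in the direct limit over $c_2$. There are also results on special complex surfaces, for example \cite{Yo,Pi}. For an arbitrary surface in positive characteristic, we know of no computation in any rank $\geq 2$, even of the \'etale fundamental group. Here we determine all three groups.

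\medskip
\noindent
{\bf Notation}. The field $k$ is algebraically closed of characteristic $p>0$. We fix a connected smooth projective surface $X$ over $k$, an ample divisor $H$, a line bundle $L$ and an integer $r\geq 2$. We write $M_c$ for the moduli space of Gieseker semistable sheaves of rank $r$, determinant $L$ and second Chern class $c$. Replacing $H$ by a large multiple does not change $M_c$. So we assume that $H$ is very ample and divisible by $r$, that every point lies on a smooth member of $|H|$, and that $H^1(\mc O_X(-nH))=0$ for all $n\geq1$.

\begin{theorem*}[Theorem \ref{main}]
For $c\gg0$ there is an isomorphism of affine $k$-group schemes
$$\pi^S(X)_{\rm ab}\xrightarrow{\sim}\pi^S(M_c).$$
\end{theorem*}

\begin{corollary*}[Corollary \ref{main-cor}]
For $c\gg0$ we have $\pi^N(M_c)\cong\pi^N(X)_{\rm ab}$, $\pi^{\et}(M_c)\cong\pi^{\et}(X)_{\rm ab}$ and $H^1(M_c,\mc O)\cong H^1(X,\mc O)$.
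\end{corollary*}

We allow $p$ to divide $r$, and we allow strictly semistable sheaves. The bound on $c$ depends only on $(X,H,L,r)$, but we do not make it explicit.

The main step is a Lefschetz theorem for the sheaves which are not locally free. We define a smooth open subset $U_c\subset M_c$. Let $\mc D_c\to U_c$ be the space of inclusions $E\subset E_1$ of colength one, with $E\in U_c$ and $E_1\in U_{c-1}$.

\begin{theorem*}[Theorem \ref{lefschetz}]
For $c\gg0$ and every numerically flat bundle $W$ on $U_c$, the map $H^0(U_c,W)\to H^0(\mc D_c,W)$ is bijective.
\end{theorem*}

To prove it we restrict sheaves to a curve $C\subset X$ and make elementary transformations along $C$, as in \cite{OG} and \cite{Li}. The idea of applying a Lefschetz theorem to the sheaves with unstable restriction to $C$ is due to Li. In characteristic $p$ this extends a section only after a Frobenius pullback. The obstruction to removing Frobenius is a one-form, and we show that it is zero by estimating its order of vanishing along degenerations of a general bundle on $C$. Since numerically flat bundles descend along $\mc D_c\to U_{c-1}\times X$, the Lefschetz theorem can then be iterated.

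\section{Numerically flat bundles}
A vector bundle $W$ on a scheme $Y$ of finite type is \emph{numerically flat} if its pullback to every smooth projective curve is semistable of degree $0$. We do not assume that $Y$ is proper. By spreading out, the property persists under extension of the ground field. We write $W$ also for pullbacks of $W$. We write $W^{(e)}$ and $s^{(e)}$ for the pullbacks of a bundle and a section by the $e$th power of Frobenius.

Numerically flat bundles on $\mb P^n$ are trivial \cite[Proposition 8.2]{La4}. So a map $\mb P^n\to Y$ identifies the fibers of $W$ at any two points of $\mb P^n$. We call this identification \emph{transport}.

Call an integral variety \emph{almost complete} if any two closed points lie in a connected proper subscheme. The complement of a closed subset of codimension $\geq2$ in a projective variety is almost complete. By Stein factorization, so is an integral variety which is proper and surjective over such a complement. A nonzero section of a semistable bundle of degree $0$ on a curve has no zeros. This gives the first lemma.

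\begin{lemma}\label{rigid}
A section of a numerically flat bundle on an almost complete variety is zero if it vanishes at one point.
\end{lemma}

\begin{lemma}\label{families}
Let $Y'\to Y$ be a morphism of varieties, with $Y$ smooth and almost complete. Let $T$ be a smooth variety and let $W$ be numerically flat on $Y\times T$. If pullback of sections from $Y$ to $Y'$ is bijective over the geometric generic point of $T$, then $H^0(Y\times T,W)\to H^0(Y'\times T,W)$ is bijective.
\end{lemma}
\begin{proof}
A section on $Y'\times T$ comes from a unique section $t$ on $Y_{k(T)}$. Suppose $t$ has a pole along $Y\times\Delta$ for a prime divisor $\Delta\subset T$. Its leading coefficient is a nonzero section on $Y_{k(\Delta)}$ which vanishes on $Y'$. This contradicts Lemma \ref{rigid}.
\end{proof}

In the next lemma $R$ is a discrete valuation ring essentially of finite type over $k$, with fraction field $K$. Let $P$ be a projective $R$-scheme with a morphism to $Y$. A $K$-point $a$ of $P$ extends to an $R$-point, which defines a lattice in $W_a$. We call its elements \emph{integral}. For rational curves, compare \cite{HM}.

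\begin{lemma}\label{integral}
Let $W$ be numerically flat on $Y$. Let $\Gamma$ be a smooth projective geometrically connected curve over $K$ with a map to $P_K$, and let $t\in H^0(\Gamma,W)$. If $t(a)$ is integral for one $a\in\Gamma(K)$, then it is integral for all $a\in\Gamma(K)$.
\end{lemma}
\begin{proof}
We may assume $t\neq0$. Choose a regular projective model of $\Gamma$ which maps to $P$, and on which $t$ spans a line subbundle $\mc O(\Delta)\subset W$. Here $\Delta={\rm div}(t)$ is supported on the special fiber. It has degree $\leq0$ on each component of this fiber, and degree $0$ on the whole fiber. So $\Delta$ is a rational multiple of the fiber, by Zariski's lemma. Hence $t$ has the same order along all sections of the model.
\end{proof}

\begin{lemma}\label{frob-descent}
Let $Y'\to Y$ be a proper surjection of reduced schemes of finite type, and let $W$ be a bundle on $Y$. Suppose that the value of $s\in H^0(Y',W)$ at a closed point depends only on its image in $Y$. Then $s^{(e)}$ descends to $Y$ for some $e$.
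\end{lemma}
\begin{proof}
The image of $Y'$ in the total space of $W$ is finite and bijective over $Y$. So a power of the Frobenius of $Y$ factors through it.
\end{proof}

\begin{lemma}\label{weak-lefschetz}
Let $\overline Y$ be a normal projective variety of dimension $\geq2$ with a semiample and big line bundle $\lambda$. Let $Y$ be an open subset with complement of codimension $\geq3$, and let $\Theta\subset Y$ be the divisor of a nonzero section of $\lambda$. Let $W$ be numerically flat on $Y$ and let $s\in H^0(\Theta_{\rm red},W)$. Then $s^{(e)}$ extends uniquely to $Y$ for some $e$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{rigid}. Suppose first that $Y$ is a surface. After resolving, we may assume that it is smooth. After a Frobenius pullback $s$ is defined on $\Theta$, and then $s^{(e)}$ is defined on $p^e\Theta$. Put $G=W^{(e)}$ and $q=p^e$. By duality it suffices to show that $H^1(G^\vee\otimes\omega_Y(q\Theta))=0$ for $e\gg0$.

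Let $\psi$ be the birational contraction defined by $\lambda$. Every nonzero effective exceptional divisor $Z$ has a component on which $Z$ has negative degree. Removing such components one at a time gives $H^0(Z,G(Z-q\Theta))=0$. By duality on $Z$ and formal functions, $R^1\psi_*(G^\vee\otimes\omega_Y(q\Theta))=0$. The bundles $W^{(e)}$ are semistable with numerically trivial Chern classes \cite{La4}, so they form a bounded family \cite{La1}. Serre vanishing for this family gives $H^1(\psi_*(G^\vee\otimes\omega_Y(q\Theta)))=0$ for $e\gg0$.

In general, apply this to the surface $S\subset Y$ cut out by geometric generic hyperplanes $h_1,\ldots,h_j$. The extension $t$ is unique, so a Frobenius pullback of it is defined over $k(h_1,\ldots,h_j)$. Thus $t$ is a rational section on the incidence variety $\{(y,h):y\in\bigcap h_i\}$. If we replace one $h_i$ by an independent generic hyperplane, the two surfaces meet in an irreducible curve which meets $\Theta$. The two extensions agree on this curve by Lemma \ref{rigid}. So $t$ is independent of each $h_i$, and comes from a rational section on $Y$. As $S$ meets every prime divisor of $Y$ at a generic point, this section has no poles and has the required restriction.
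\end{proof}

\section{Determinant line bundles}
We need a theorem of Faltings \cite{Fa} in a form which holds for all large ranks. The dimension count is that of \cite{Po}.

\begin{lemma}\label{faltings}
Let $G$ be a semistable bundle of integral slope $\mu$ on a smooth projective curve of genus $g$. For every $\rho\gg0$ there is a bundle $T$ of rank $\rho$ with $\Hom(T,G)=\Ext^1(T,G)=0$.
\end{lemma}
\begin{proof}
We show that a general $T$ of slope $\mu-g+1$ works, so we may assume that $G$ is stable. For $0\ne I\subsetneq G$ put $j=\mu\rk I-\deg I\geq1$. The torsion of $G/I$ has length $\leq j$. Also $I$ contains $\mc O(-Nx)^{\rk I}$, where $x$ is a point and $N=j+{\rm const}$. By Riemann--Roch, $\hom(I,G/I)\leq aj$, where $a$ depends only on $G$. This bounds the dimension of the family of such $I$.

Let $\delta$ be the dimension of the stack of bundles $T$. For fixed $I$, the stack of surjections $T\to I$ has dimension $\delta+\chi(T,I)=\delta-\rho j$, and for $I=G$ it has dimension $\delta$. So for $\rho\geq a$ the stack of nonzero maps $T\to G$ has dimension $\leq\delta$. Since maps can be scaled, a general $T$ admits none.
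\end{proof}

Write $M_c$ as the good quotient of a locally closed subscheme $\mc R$ of a Quot scheme by a general linear group \cite{HL,La2}. Let $\mc E$ be the universal sheaf and let $q$ be the projection along $X$. We have $\det\mc E=\mc N\boxtimes L$ for a line bundle $\mc N$ on $\mc R$.

Let $R$ be a finite local $k$-algebra. Let $\mc L$ be a line bundle on $X_R$ whose reduction is numerically equivalent to an integral multiple of $H$. Put
$$\lambda(\mc L)=\det Rq_*(\mc E\otimes\mc L^{-1})\otimes(\det Rq_*\mc E)^{-1}\otimes\mc N^{w},$$
where $w$ is chosen so that scalars act trivially. It is an integer because $r$ divides $H$. We write $\lambda=\lambda(\mc O_X(H))$. Up to a power, this is the line bundle of Le Potier and Li; see \cite[Chapter 8]{HL}.

\begin{proposition}\label{lambda}
The bundle $\lambda(\mc L)$ is multiplicative in $\mc L$ and descends to $M_c\times\Spec R$. The bundle $\lambda$ is semiample. It has positive degree on every irreducible curve in $M_c$ which contains a $\mu$-stable vector bundle.
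\end{proposition}
\begin{proof}
The class in $K^0(X_R)$ of any $R$-point of $X$ contributes $\mc N$ to the determinant of cohomology. The class $(1-\mc L_1^{-1})(1-\mc L_2^{-1})$ is an integral combination of $R$-points, as one sees by using transversal smooth curves. This gives multiplicativity.

Let $E$ be polystable. For descent we need an invariant generator of $\lambda(\mc L)$ on an invariant open neighbourhood of $E$. By multiplicativity we may assume that $\mc L$ is very ample. For all $a\gg0$ there is a smooth relative curve $D\in|\mc L^a|$ on whose closed fiber $E$ is locally free and semistable \cite[Theorem 7.2.1]{HL}. Take $T$ as in Lemma \ref{faltings} and lift it to $D$. The determinant of the complex $Rq_*(\mc E\otimes T^\vee)$ is an invariant section of $\lambda(\mc L)^{a\rho}$ which is nonzero at $E$. Taking ratios for consecutive values of $a$ and of $\rho$ gives the generator. These sections also show that $\lambda$ is semiample.

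Finally, let $E\not\cong E'$ be $\mu$-stable bundles on a curve $\Gamma\subset M_c$. For a suitable $D\in|aH|$ of large degree, $E|_D$ and $E'|_D$ are stable and not isomorphic \cite[Theorem 7.2.8]{HL}. If $\lambda\cdot\Gamma=0$, then the section above has no zeros on $\Gamma$. So restriction to $D$ is a nonconstant morphism from $\Gamma$ to the moduli space of bundles on $D$. A power of $\lambda$ is the pullback of an ample bundle under this morphism, a contradiction.
\end{proof}

On the stable locus a universal sheaf exists \'etale locally, and is unique up to a line bundle. The constructions below are insensitive to this ambiguity, so we use $\mc E$ there without comment.

\section{Locus where restriction is smooth}
\begin{definition}
Let $m\geq1$. A torsion free sheaf $E$ is $m$-stable if every nonzero subsheaf of smaller rank has slope $<\mu(E)-(m-1)H^2$. It is $m$-good if, in addition,
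$$\Hom(E^{\vee\vee},E^{\vee\vee}\otimes\omega_X(mH))=H^0(\omega_X(mH)).$$
Let $U_c^m\subset M_c$ be the open subset of $m$-good sheaves, and put $U_c=U^1_c$.
\end{definition}

Both properties depend only on $E^{\vee\vee}$, and are unchanged by twisting with a line bundle. The following is immediate from the definition.

\begin{lemma}\label{modify}
Let $C\in|nH|$ and $E(-C)\subset E'\subset E$. If $E$ is $(m+n)$-stable, then $E'$ is $m$-stable. If $E$ is $(m+n)$-good, then $E'$ is $m$-good.
\end{lemma}

Below, a stack of sheaves with fixed determinant means a fiber of the determinant map to the Picard scheme.

\begin{lemma}\label{smooth}
Let $E$ be $m$-good. The stack of sheaves on $X$ with fixed determinant is smooth at $E$, with tangent space $\ker({\rm tr}:\Ext^1(E,E)\to H^1(\mc O_X))$. If $C\in|nH|$ is smooth and $n\leq m$, then restriction to the stack of coherent sheaves on $C$ with fixed determinant is smooth at $E$.
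\end{lemma}
\begin{proof}
By duality, the trace $\Ext^2(E,E(-nH))\to H^2(\mc O_X(-nH))$ is bijective for $0\leq n\leq m$. Put $G=E|_C$. The trace $\Ext^1_C(G,G)\to H^1(\mc O_C)$ is surjective, again by duality, so the stack on $C$ is smooth. Consider the exact sequence
$$\Ext^1(E,E)\to\Ext^1_C(G,G)\to\Ext^2(E,E(-C)).$$
It shows that every class on $C$ whose trace lies in $H^1(\mc O_X)\subset H^1(\mc O_C)$ lifts to a class on $X$ with the same trace. Hence the trace on $\Ext^1(E,E)$ is surjective, and restriction is surjective on traceless classes.

The trace of the obstruction to deforming $E$ is the obstruction to deforming $\det E$ \cite[Theorem 4.5.3]{HL}. So a deformation with constant determinant extends, and the determinant of the extension can be corrected because the trace on $\Ext^1(E,E)$ is surjective. Both assertions follow.
\end{proof}

The next proposition is essentially the theorem of \cite{GL,OG,La3}. We need it for double duals, and also when $p$ divides $r$, so we recall O'Grady's argument. Call $2rc-\dim V$ the \emph{defect} of a subset $V\subset M_c$. We will use the following result \cite{EL}, \cite[Theorem 6.A.1]{HL}, whose proof works in every characteristic.
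\begin{equation}\label{EL}
\parbox{0.82\textwidth}{The Quot scheme of length $\ell$ quotients of a rank $r$ bundle on a smooth surface is irreducible of dimension $(r+1)\ell$.}
\end{equation}

\begin{proposition}\label{asymptotic}
For $c\gg0$ the space $M_c$ is nonempty, normal and of pure dimension $2rc-(r-1)L^2-(r^2-1)\chi(\mc O_X)$. For fixed $m$, the codimension of $M_c\setminus U_c^m$ tends to infinity with $c$.
\end{proposition}
\begin{proof}
For nonemptiness see \cite[Theorem 5.1.3]{HL}. Consider torsion free sheaves of bounded rank whose Harder--Narasimhan slopes lie in a bounded interval. By \cite{La1,La2} their discriminants are bounded below, and the dimensions of $\Hom$ and $\Ext^2$ between them are bounded above. In particular ${\rm ext}^1(E,E)\leq2rc+{\rm const}$ for semistable $E$, and defects are bounded below.

\emph{Step 1.} If a semistable $E$ is not $m$-stable, it is an extension $0\to A\to E\to B\to0$ of such sheaves. These extensions depend on at most
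$${\rm ext}^1(A,A)+{\rm ext}^1(B,B)+{\rm ext}^1(B,A)\leq2rc+\chi(A,B)+{\rm const}$$
parameters. By Riemann--Roch and the Hodge index theorem, $\chi(A,B)\to-\infty$ uniformly as $c\to\infty$. So the defect of this locus tends to infinity.

\emph{Step 2.} Fix $N$ and let $c\gg0$. Let $V\subset M_c$ be an irreducible family of $\mu$-stable bundles of defect $\leq N$. We claim that $\overline V$ contains a $\mu$-stable sheaf which is not locally free.

Suppose not. Fix a smooth $C\in|nH|$ of genus $g$, with $n$ large in terms of $N$. Let $V'$ be the $(2n+1)$-stable part of $\overline V$. If all members of $V'$ were semistable on $C$, then by Step 1 a fiber of the restriction map would contain a complete curve. This contradicts Proposition \ref{lambda}. So for some $E\in V'$ the bundle $E|_C$ has a destabilizing quotient bundle $Q$. Put $E'=\ker(E\to Q)$.

The Quot scheme of $E'(C)|_C$ has dimension $\geq C^2-g+1$ at the point $E'(C)/E$. By Lemma \ref{modify}, it maps to the $\mu$-stable locus of $M_c$. At this point the preimage of $\overline V$ has codimension at most $\dim T_EM_c-\dim V\leq N+{\rm const}$. So the preimage is a projective scheme of dimension $>r^2$, and by assumption it parameterizes locally free quotients. Evaluation at $x\in C$ maps it to a Grassmannian and must contract a curve. The degree of this curve in the Grassmannian is independent of $x$. So the curve is contracted for every $x$, which is absurd.

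\emph{Step 3.} Put $A=\omega_X(mH)$. Let $V$ be as in Step 2, and suppose that the generic value $\beta$ of $\hom(E,E\otimes A)-h^0(A)$ on $V$ is positive. The locus in $\overline V\times X$ where $\mc E$ is not locally free is determinantal. So we find a subvariety of $\overline V$ of codimension $\leq r-1$ consisting of $\mu$-stable sheaves of some colength $\ell\geq1$ in their double duals. By \eqref{EL} the double duals form a family $V_1\subset M_{c-\ell}$ with
$${\rm defect}(V_1)\leq{\rm defect}(V)-(r-1)(\ell-1),\qquad\beta_1\geq\beta.$$
If the defects are equal, then $\ell=1$ and all colength one subsheaves of a general member of $V_1$ lie in $\overline V$. A nonscalar twisted endomorphism does not preserve a general such subsheaf, so then $\beta_1>\beta$.

Since the defect is bounded below and $\beta$ is bounded above, $\ell$ is bounded and this step can be repeated only a bounded number of times. For $c\gg0$ this is a contradiction. So the defect of the locus of $\mu$-stable bundles with $\beta>0$ tends to infinity. Passing to subsheaves of colength $\ell$ raises the defect by at least $(r-1)\ell$. With Step 1, this shows that the defect of $M_c\setminus U^m_c$ tends to infinity.

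\emph{Step 4.} Near a point $E$, the Quot scheme is cut out in its tangent space by ${\rm ext}^2(E,E)-h^2(\mc O_X)$ equations modulo the $h^1(\mc O_X)$ equations which fix the determinant. So every component of $\mc R$ has at least the expected dimension, and $\mc R$ is a local complete intersection if equality holds. The good locus is smooth of the expected dimension by Lemma \ref{smooth}. By the counts above its complement has codimension $\geq2$. Hence $\mc R$ is normal by Serre's criterion, and so is $M_c$.
\end{proof}

\section{The space $\mc D_c$}
Let $\pi:\mc D_c=\mb P(\mc E)\to U_{c-1}\times X$ be the space of quotients $E_1\to k_x$. Taking the kernel gives a morphism $\mc D_c\to U_c$. It is proper, since goodness depends only on the double dual. Its image is the locus $\partial U_c$ of sheaves which are not locally free.

\begin{proposition}\label{descent}
The space $\mc D_c$ is smooth, and vector bundles are dense in $U_{c-1}$. Let $T$ be a smooth variety and let $W$ be numerically flat on $\mc D_c\times T$. Then $\pi_*W$ is a numerically flat bundle and $\pi^*\pi_*W\cong W$.
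\end{proposition}
\begin{proof}
Near $(E_1,x)$ choose a minimal resolution $0\to\mc O^i\to\mc O^{r+i}\to\mc E\to0$. Choose a smooth $C\in|H|$ through $x$ and put $G=E_1|_C$. Traceless classes in $\Ext^1_C(G,G)$ surject onto $\mc Ext^1(G,G)_x$. By Lemma \ref{smooth}, the $i(r+i)$ entries of the matrix of the resolution therefore have independent differentials. So $\mc E$ is locally free outside a subset of codimension $r+1>2$. Moreover, $\mc D_c$ is smooth and is cut out in a $\mb P^{r+i-1}$-bundle by a regular sequence of $i$ sections of $\mc O(1)$.

The derived fiber of $\pi$ over $(E_1,x)$ thus has homology sheaves $\bigwedge^ak^i\otimes\mc O(-a)$ on $\mb P^{r+i-1}$, for $0\leq a\leq i$. These are acyclic for $a>0$, and $W$ is trivial on $\mb P^{r+i-1}$. By base change, $R\pi_*W$ is a vector bundle in degree zero, whose fiber is $H^0(\mb P^{r+i-1},W)$. Hence $\pi^*\pi_*W\cong W$. Curves lift along $\pi$ after a finite cover, so $\pi_*W$ is numerically flat.
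\end{proof}

Starting with a numerically flat $W$ on $U_c$ and repeating, we get numerically flat bundles $W_d$ on $U_{c-d}\times X^d$. Consider a chain $E_0\supset E_1\supset\cdots\supset E_d$ with $E_0\in U_{c-d}$ and $E_{i-1}/E_i\cong k_{x_i}$. It gives an isomorphism
\begin{equation}\label{chain}
(W_d)_{(E_0,x_1,\ldots,x_d)}\cong W_{E_d},
\end{equation}
and the same holds for families of chains.

\begin{lemma}\label{symmetry}
The bundle $W_d$ is equivariant for the symmetric group $S_d$. The transposition $(i,i+1)$ acts as the identity over the locus $x_i=x_{i+1}$.
\end{lemma}
\begin{proof}
Where the $x_i$ are distinct, $S_d$ acts on the space of chains and fixes $E_d$. This defines the action on $W_d$ outside codimension two, hence everywhere.

It suffices to check the second claim where $E_0$ is locally free at $x_i=x_{i+1}$ and there are no other coincidences. Take a smooth curve germ $\Gamma$ through this point with coordinate $z$, and a local surjection $E_0\to\mc O_\Gamma$. The kernels of $E_0\to\mc O_\Gamma/((z-z_1)(z-z_2))$ form a family which is symmetric in $z_1,z_2$. It has two chain structures, which are exchanged by the transposition and coincide for $z_1=z_2$. Now apply \eqref{chain}.
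\end{proof}

\begin{corollary}\label{single}
Let $s\in H^0(\mc D_c,W)$. The value of $s$ at a point $E\subset E_1$ depends only on $E\in\partial U_c$. We denote it by $s(E)$.
\end{corollary}
\begin{proof}
The sheaves $E_1$ with $E_1/E\cong k_x$ form a projective space, on which $s$ is constant. Suppose $E_1/E$ and $E'_1/E$ have different supports, and put $E_0=E_1+E_1'$. View $s$ as a section of $W_2$ on $\{E_0\}\times X^2$. It agrees with its transpose on the diagonal, hence everywhere by Lemma \ref{rigid}. So the two values agree.
\end{proof}

We recall a construction of Gieseker and Li \cite{GL}. Let $E,E_0\in U_{c_0}$ be vector bundles. For $m\gg0$, general sections give exact sequences
\begin{equation}\label{serre}
\begin{aligned}
0&\to\mc O(-mH)^{r-1}\to E\to I_Z\otimes L'\to0,\\
0&\to\mc O(-mH)^{r-1}\to E_0\to I_{Z_0}\otimes L'\to0,
\end{aligned}
\end{equation}
where $Z,Z_0$ are reduced, disjoint and of the same length $N$. Let $y$ be a set of $d-N$ further points. Let $E^\flat\subset E$ and $E_0^\flat\subset E_0$ be the preimages of $I_{Z\cup Z_0\cup y}\otimes L'$. These are extensions of the same two sheaves. The line through their extension classes gives a morphism
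\begin{equation}\label{line}
\mb P^1\to M_{c_0+d}\quad\text{passing through }E^\flat\text{ and }E_0^\flat.
\end{equation}

\begin{corollary}[\cite{GL,OG,La3}]
For $c\gg0$ the spaces $M_c$ and $\mc D_c$ are irreducible, and $U_c$ and $\mc D_c$ are almost complete.
\end{corollary}
\begin{proof}
By Steps 2 and 3 of Proposition \ref{asymptotic}, every component of $U_c$ meets $\partial U_c$. So $\mc D_c$ defines a surjection from the components of $U_{c-1}$ to those of $U_c$. By \eqref{line} and normality, any two components are eventually identified. Almost completeness follows from Proposition \ref{asymptotic}.
\end{proof}

\section{The space $\mc B$}\label{section-B}
Put $\eta=1/(4r^2)$. Let $C\in|nH|$ be a smooth curve of genus $g$. We take $n$ so large that
\begin{equation}\label{large-n}
\eta(g-1)\geq2,\qquad r\eta(g-1)-(r-1)\,\omega_X\cdot C\geq2r+1,
\end{equation}
and that $C$ has a line bundle $J$ with
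\begin{equation}\label{special}
\deg J\leq\eta(g-1),\qquad h^0(J)\geq\eta^2(g-1)/5.
\end{equation}
For $n\gg0$ one can take $J=\mc O_C(jH)$ with $j=\lfloor\eta(g-1)/(nH^2)\rfloor$. Indeed, $j<n$ and $h^0(\mc O_X(jH))$ is asymptotic to $\eta^2(g-1)/4$. One more lower bound on $n$ is imposed in Theorem \ref{lefschetz}.

Put $M^\circ=U_c^{2n+1}$. Once $n$ is fixed, we take $c$ large. By Proposition \ref{asymptotic}, the codimension of $M_c\setminus M^\circ$ then exceeds any given function of $n$.

Let $\mu=(L\cdot C)/r$, which is an integer. For a sheaf $A$ on $C$ and $0<j<r$, put
$$\ex(A)=\mu\rk A-\deg A,\qquad e_j=\frac{j(r-j)(g-1)}{r},$$
and let
$$f=\mu+\lfloor(1-2/r-\eta)(g-1)\rfloor.$$
For a bundle $Q$ on $C$, let $P(Q,f')$ be the projective scheme of pairs $(F,[\varphi])$ with $F\in\Pic^{f'}(C)$ and $0\neq\varphi:Q\to F$.

\begin{lemma}\label{FL}
Let $Q$ be a bundle of rank $0<j<r$ with $\ex(Q)\geq(1-\eta)e_j$. Then $P(Q,f')$ is nonempty for $f'\geq f-1-\eta(g-1)$, and $P(Q,f)$ is connected.
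\end{lemma}
\begin{proof}
We follow \cite{FL}. Choose a reduced divisor $D$ of large degree. Then $P(Q(-D),f')$ is a projective bundle over $\Pic^{f'}(C)$. Normalize the Poincar\'e bundle at a point of $C$. Then $\mc O(1)$ is ample: filtering $Q$ by line bundles reduces this to the case of a symmetric power of $C$. Evaluation along $D$ cuts out $P(Q,f')$ by $j\deg D$ sections of line bundles numerically equivalent to $\mc O(1)$.

So $P(Q,f')$ is nonempty if $g-1+\chi(Q,F)\geq0$. It is connected if the inequality is strict, by Grothendieck's connectedness theorem. The inequality reads
$$f'-\mu\geq(1-1/j)(g-1)-\ex(Q)/j.$$
The right side is at most $(j/r-1/j+\eta)(g-1)\leq(1-2/r-3\eta)(g-1)$. Now use \eqref{large-n}.
\end{proof}

Let $M_C$ be the moduli space of semistable bundles on $C$ of rank $r$ and determinant $L|_C$. Fix a general line bundle $T_0$ of degree $g-1-\mu$. A general $G_0\in M_C$ has the following properties:
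\begin{equation}\label{general}
\parbox{0.82\textwidth}{$G_0$ is stable, $H^*(G_0\otimes T_0)=0$, and $\ex(A)\geq e_j$ for every subsheaf $A\subset G_0$ of rank $0<j<r$.}
\end{equation}
The second property is checked on a sum of line bundles. The third is Lange's bound \cite{Lan}: extensions of $B$ by $A$ can dominate the moduli stack only if $\chi(A,B)\geq0$. Let $\theta\in H^0(M_c,\lambda^n)$ be the determinant of $Rq_*(\mc E\otimes T_0)$.

Let $\mc B\to M^\circ$ be the relative Quot scheme of exact sequences
$$0\to K\to E|_C\to F\to0,\qquad\rk F=1,\quad\deg F=f.$$
Here $K$ and $F$ may have torsion.

\begin{lemma}\label{connected}
Let $G_0$ satisfy \eqref{general}. Let $E\in M^\circ$, and suppose that $G=E|_C$ is locally free, $G\not\cong G_0$ and $\Hom(G_0,G)\neq0$. Then the fiber of $\mc B$ over $E$ is nonempty and connected.
\end{lemma}
\begin{proof}
Let $Q$ be the cokernel of a nonzero map $G_0\to G$, modulo torsion. It has rank $0<j<r$. Applying \eqref{general} to the kernel gives $\ex(Q)\geq e_j$. Also by \eqref{general}, every line bundle quotient of $G_0$ has degree $\geq\mu+e_{r-1}>f$. Hence $P(G,f)=P(Q,f)$ as sets, and this is nonempty and connected by Lemma \ref{FL}.

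Send $K\subset G$ to the induced map $\varphi:G\to\det G\otimes(\det K)^{-1}$. This is a proper map from the fiber of $\mc B$ to $P(G,f)$. Its fiber over $\varphi$ consists of the subsheaves $K\subset\ker\varphi$ whose determinant vanishes on the zero divisor of $\varphi$. This is a point if $r=2$. For $r\geq3$ it is a fiber of the Hilbert--Chow map of a Quot scheme of $\ker\varphi$, which is nonempty and irreducible by \cite[Proposition 6.1]{GS}.
\end{proof}

For $b\in\mc B$ put $E'=\ker(E\to F)$. There is an exact sequence
\begin{equation}\label{reverse}
0\to F(-C)\xrightarrow{\xi}E'|_C\to K\to0,
\end{equation}
and $E$ is recovered as the preimage of $F$ in $E'(C)$. Call $b$ \emph{ordinary} if $F$ and $E'|_C$ are locally free.

\begin{lemma}\label{ordinary}
The space $\mc B$ is smooth and its components are almost complete. Ordinary points are dense in $\mc B$, and also in the closed subset where $K$ has torsion.
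\end{lemma}
\begin{proof}
The stack $\mc P$ of pairs $(K,F)$ with $\det K\otimes\det F\cong L|_C$ is smooth and irreducible. Since $\Ext^2$ vanishes on $C$, the stack of extensions in either order is smooth over $\mc P$, with irreducible fibers. By Lemma \ref{smooth}, $\mc B$ is smooth over the stack of extensions of $F$ by $K$. So it is smooth, and the image of each component in $M^\circ$ has codimension independent of $c$. This gives almost completeness.

By Lemmas \ref{modify} and \ref{smooth}, applied to $E'$, the stack of points of $\mc B$ is also smooth over the stack of extensions \eqref{reverse}. So generizations of \eqref{reverse} lift to $\mc B$. A general pair $(K,F)$ is locally free. A general pair in which $K$ has torsion has $F$ locally free and torsion of length one in $K$. In both cases a general extension \eqref{reverse} is locally free.
\end{proof}

Let $b$ be ordinary, and let $P_b$ be the projective space of nonzero maps $\xi':F(-C)\to E'|_C$. Each $\xi'$ defines a sheaf $E'\subset E_{\xi'}\subset E'(C)$. By Lemma \ref{modify} we get a morphism $P_b\to U_c$ which passes through $E$. As $\deg E'|_C=r\mu-C^2$, we have
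\begin{equation}\label{many}
\chi(F(-C),E'|_C)=r(\mu-f)+(r-2)(g-1)-(r-1)\,\omega_X\cdot C\geq2r+1.
\end{equation}

\begin{proposition}\label{extend-B}
Let $W$ be numerically flat on $U_c$ and let $s\in H^0(\mc D_c,W)$. There is a section $s_{\mc B}\in H^0(\mc B,W)$ with the following properties.
\begin{enumerate}[(i)]
\item If $b$ is ordinary and $E_{\xi'}\in\partial U_c$, then $s_{\mc B}(b)$ is the transport of $s(E_{\xi'})$ along $P_b$.
\item If $E|_C$ has torsion, then $s_{\mc B}(b)=s(E)$ for every $b$ over $E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $b$ be ordinary and let $\partial P_b$ be the preimage of $\partial U_c$. If $E'$ is not locally free, then $\partial P_b=P_b$. Otherwise $\partial P_b$ is the union over $x\in C$ of the linear spaces $\{\xi'(x)=0\}$. Any two of these meet, by \eqref{many}. So $\partial P_b$ is nonempty and connected. In the trivialization of $W$ on $P_b$, the section $s$ is locally constant on the projective scheme $P_b\times_{U_c}\mc D_c$. By Corollary \ref{single} it is constant on $\partial P_b$. So the value prescribed in (i) does not depend on $\xi'$.

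We show that these values form a regular section. This is \'etale local on $\mc B$. Fix $x\in C(k)$. At a generic point of $\mc B$ choose $\xi'\neq0$ with $\xi'(x)=0$. It extends to $F(x)(-C)$, and so defines a point of $\mc D_c$ over $E_{\xi'}$. Transporting $s$ along a line from $\xi'$ to $\xi$ gives a rational section $s_{\mc B}$.

Let $R$ be the local ring of a prime divisor of $\mc B$. The line lies in the generic fiber of a relative Quot scheme of $E'(C)|_C$ over $R$. This Quot scheme is projective and maps to $U_c$, by Lemma \ref{modify}. The value of $s$ at $\xi'$ is integral because $\mc D_c\to U_c$ is proper. By Lemma \ref{integral}, $s_{\mc B}$ is integral. So it is regular.

Over the ordinary locus, take the closure of our choice in the space of pairs consisting of a line in $P_b$ through $\xi$ and a point of this line with $\xi'(x)=0$. This closure is proper and surjective over the component in question. On it the transport of $s$ is regular, and agrees generically with $s_{\mc B}$. This proves (i).

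If $b$ is ordinary and $K$ has torsion, then $\xi\in\partial P_b$ and (ii) follows from (i). By Lemma \ref{ordinary} and the properness of $\mc D_c\to U_c$, (ii) holds whenever $K$ has torsion. If $K$ is torsion free, choose $k_x\subset E|_C$. The kernels of the surjections $K\oplus k_x\to k_x$ form a projective space in the fiber of $\mc B$ over $E$. It contains $K$ and also a sheaf with torsion, and $s_{\mc B}$ is constant on it.
\end{proof}

\section{Extension after Frobenius pullback}
\begin{proposition}\label{extend-frob}
Let $W$ be numerically flat on $U_c$ and let $s\in H^0(\mc D_c,W)$. For some $e$ there is $t\in H^0(U_c,W^{(e)})$ whose pullback to $\mc D_c$ is $s^{(e)}$. Any such $t$ pulls back to $s_{\mc B}^{(e)}$ on $\mc B$.
\end{proposition}
\begin{proof}
By Lemma \ref{smooth}, restriction $M^\circ\dashrightarrow M_C$ is dominant with smooth generic fiber. We first work over the algebraic closure of $k(M_C)$, where the generic bundle $G_0$ satisfies \eqref{general}. Let $Y$ be the normalization of the closure in $M^\circ$ of a component of the fiber over $G_0$. Let $\Theta\subset Y$ be the divisor of $\theta$.

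For $E\in\Theta$ we have $E|_C\not\cong G_0$, and $\Hom(G_0,E|_C)\neq0$ by semicontinuity. Let $\mc D_C\subset\mc D_c$ be the part lying over $C\subset X$. By Lemma \ref{connected}, the base change of $\mc B\sqcup\mc D_C\to U_c$ to $\Theta$ is proper and surjective. The section given by $s_{\mc B}$ and $s$ is constant on its fibers. This follows from Lemma \ref{connected} if $E|_C$ is locally free, and from Proposition \ref{extend-B}(ii) otherwise. By Lemma \ref{frob-descent}, a Frobenius pullback of this section descends to $\Theta_{\rm red}$. By Proposition \ref{lambda} and Lemma \ref{weak-lefschetz}, a further pullback extends uniquely to $Y$.

By uniqueness, the extensions on the various components are permuted by the Galois group. After another Frobenius pullback they are defined over $k(M_C)$. We get a rational section $t$ of $W^{(e)}$ on $M^\circ$.

Suppose $t$ has a pole. Let $P\subset M^\circ$ be a general linear section of $M_c$ of dimension $\dim M_C+1$. It is smooth and projective, and $t|_P$ has a pole along a divisor. Pass to a suitable finite extension of $k(P)$, with a valuation ring $R$ over this divisor. The generic point of $P$ then lies on a geometrically connected curve $\Gamma$, which is the normalized closure of a component of the generic fiber of $P\dashrightarrow M_C$. The section $t$ is regular on $\Gamma$. By Proposition \ref{lambda}, $\Gamma$ meets $\Theta$. We may assume that a point of intersection lifts to $P\times_{U_c}(\mc B\sqcup\mc D_C)$. This scheme is projective over $k$, and $s_{\mc B}$ and $s$ are regular on it. So $t$ is integral at this point. By Lemma \ref{integral} it is integral at the generic point of $P$, a contradiction.

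Thus $t$ is regular on $M^\circ$, and so on $U_c$. By construction, $t$ agrees with $s^{(e)}$ at a point of $\mc D_c$, or with $s_{\mc B}^{(e)}$ at a point of $\mc B$. In the second case it agrees with $s_{\mc B}^{(e)}$ on a component of $\mc B$, by Lemma \ref{rigid}, hence at an ordinary point $b$. Since $t$ is constant on $P_b$, we are back in the first case. So $t=s^{(e)}$ on $\mc D_c$, by Lemma \ref{rigid}. The last assertion follows from Proposition \ref{extend-B}(i) and the density of ordinary points.
\end{proof}

\section{Vanishing of one-forms}
We first construct vector fields with bounded poles. It is essential that the integer $\nu$ below depends neither on $c$ nor on the curve $C$.

\begin{lemma}\label{fields}
There is an integer $\nu>0$ such that the following holds for $c\gg0$. Let $W$ be a bundle on $U_c$ and let $0\neq\alpha\in H^0(U_c,\Omega^1\otimes W)$ pull back to zero on $\mc D_c$. Then there is $v\in H^0(U_c,T_{U_c}\otimes\lambda^\nu)$ such that $\alpha(v)$ is nonzero and vanishes on $\partial U_c$.
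\end{lemma}
\begin{proof}
For a bundle $E$ put $\mc A_E=(\End E/\mc O)\otimes\omega_X$. This is the Serre dual of the sheaf $\End_0E$ of traceless endomorphisms. If $E$ is $1$-good, then $H^0(\mc A_E)\subset H^0(\mc A_E(H))=0$, because $H^1(\omega_X(H))=0$.

Fix one bundle $E_*$ in some $U_{c_*}$. Choose $n_2$ such that $H^1(\mc A_{E_*}(-mH))=0$ for $m\geq n_2$, and such that curves in $|n_2H|$ have genus $\geq3$. Then
\begin{equation}\label{reference}
H^0(D,\mc A_{E_*}(-jH))=0\quad\text{for all }D\in|mH|,\ m\geq n_2,\ j\geq0.
\end{equation}
Choose a pencil $C_z$ in $|n_2H|$ with smooth general member. By boundedness there is $j\geq n_2$ such that $H^0(C_z,\mc A_E(-jH))=0$ whenever $C_z$ is smooth and $E|_{C_z}$ is semistable. Fix $D_0\in|jH|$ and put $n_1=j+n_2$.

Let $c\gg0$ and let $E\in U_c$ be general. Unstable bundles on a smooth $C_z$ have codimension $\geq2$. By Lemma \ref{smooth}, $E$ is therefore semistable on every smooth $C_z$. We also have $H^0(D_0,\mc A_E)=0$, and $H^0(C_z,\mc A_E(-jH))=0$ for the finitely many singular $C_z$. Indeed, these conditions are open, and by \eqref{reference} they hold for subsheaves of $E_*$ which agree with $E_*$ near these curves. Hence $H^0(D_0+C_z,\mc A_E)=0$ for \emph{all} $z\in\mb P^1$. So there is an exact sequence
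$$0\to H^1(\mc A_E(-n_1H))\otimes\mc O(-1)\to H^1(\mc A_E)\otimes\mc O\to\mc H$$
on $\mb P^1$, where $\mc H$ is a vector bundle with fibers $H^1(D_0+C_z,\mc A_E)$. Taking global sections, we see that a nonzero class in $H^1(\mc A_E)$ has nonzero restriction to some $D_0+C_z$. By openness it has nonzero restriction to a general $C'\in|n_1H|$, and $H^0(C',\mc A_E)=0$.

On the moduli space of stable bundles on $C'$ with determinant $L|_{C'}$, consider the coherent sheaf $\mc V=q_*(\End_0\mc E\otimes\mc O_{C'}(C'))$. It is globally generated after twisting by some power $a$ of the ample determinant bundle. Spreading out from the generic curve, one $a$ works for general $C'$. Put $\nu=an_1$.

By Lemma \ref{smooth}, the sheaves in $U_c$ whose restriction to $C'$ is not a stable bundle have codimension $\geq2$. On the complement, the connecting maps
$$H^0(C',\End_0E(C'))\to H^1(\End_0E)\to T_EU_c$$
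turn a twisted section of $\mc V$ into a section $v$ of $T_{U_c}\otimes\lambda^\nu$. It extends to $U_c$.

For general $E$, some component of $\alpha(E)$ is a nonzero element of $T^\vee_EU_c\subset H^1(\mc A_E)$. The first connecting map is dual to the restriction $H^1(\mc A_E)\to H^1(C',\mc A_E)$. Also $\mc V$ commutes with base change at $E|_{C'}$, since $H^0(C',\mc A_E)=0$. So we can choose $C'$ and $v$ with $\alpha(v)\neq0$.

Finally, let $E\subset E_1$ be a general point of $\mc D_c$. The two sheaves agree near $C'$. So the connecting map factors through $H^1$ of the sheaf of traceless endomorphisms of $E_1$ which preserve $E$. Hence $v(E)$ lifts to a tangent vector of $\mc D_c$, and $\alpha(v)$ vanishes at $E$.
\end{proof}

We return to the curve $C$. Let $M'\subset M^\circ$ be the open set where $E|_C$ is locally free. Let $\Sigma\subset M'$ be the locus where $P(E|_C,f-1)$ is nonempty.

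For any $f'$ let $\mc P_{f'}\to M'$ be the family of the spaces $P(E|_C,f')$. Locally on $M'\times\Pic^{f'}(C)$, represent $R\Hom(E|_C,F)$ by a map of bundles $V_0\to V_1$. Then $\mc P_{f'}$ is the zero scheme of a section of $V_1\otimes\mc O(1)$ on the bundle of lines in $V_0$.

Put $G=E|_C$. For $\varphi\neq0$, composition with $\varphi$ is a generically surjective map $\End_0G\to G^\vee\otimes F$. With Lemma \ref{smooth}, this shows that
\begin{equation}\label{onto}
T_EM'\to H^1(G^\vee\otimes F)\quad\text{is surjective.}
\end{equation}
So $\mc P_{f'}$ is smooth of the expected dimension, and vectors in the kernel of \eqref{onto} lift to tangent vectors of $\mc P_{f'}$.

\begin{lemma}\label{zero}
If a one-form $\alpha$ on $M^\circ$ with values in a bundle pulls back to zero on $\mc B$, then $\alpha(E)=0$ for every $E\in\Sigma$.
\end{lemma}
\begin{proof}
The maps which are not surjective form the image of $\mc P_{f-1}\times C$ in $\mc P_f$, which has codimension $\geq r-1$. Its complement is open in $\mc B$. So $\alpha$ pulls back to zero on $\mc P_f$.

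Let $0\neq\varphi:G\to F$ with $\deg F=f-1$. For each $x\in C$, we see that $\alpha(E)$ kills the kernel of $T_EM'\to H^1(G^\vee\otimes F(x))$. By Serre duality, the kernels of $H^1(G^\vee\otimes F)\to H^1(G^\vee\otimes F(x))$ span $H^1(G^\vee\otimes F)$ as $x$ varies. Now use \eqref{onto}.
\end{proof}

In the next two statements $R=k[[u]]$ and $K=k((u))$. An arc is a morphism $\Spec R\to M^\circ$. We write $\mc G$ for the restriction of the corresponding family to $C_R$, and $\ord$ for the order of vanishing along the arc.

\begin{lemma}\label{fitting}
Let $\sigma$ be a section of a bundle on $M'$ which vanishes on $\Sigma$. For every arc in $M'$ and every line bundle $F$ of degree $f-1$ on $C_R$,
$$\ord\sigma\geq{\rm length}\,\Hom(\mc G,F\otimes_RK/R).$$
\end{lemma}
\begin{proof}
Take $f'=f-1$ above. Then $\rk V_0<\rk V_1$. The scheme $Z$ defined by the maximal minors is the image of $\mc P_{f-1}$. So it has the expected codimension, and is Cohen--Macaulay. Comparing dimensions, the kernel is one-dimensional at each generic point of $Z$. There $Z$ is isomorphic to the smooth scheme $\mc P_{f-1}$. Hence $Z$ is reduced, and the components of $\sigma$ lie in the ideal of maximal minors. Over $R$, the order of this ideal is the length of the kernel of $V_0\otimes K/R\to V_1\otimes K/R$.
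\end{proof}

Put $\epsilon=\eta/(r+10r^2\eta^{-2})$. It depends only on $r$.

\begin{proposition}\label{inequality}
Let $\sigma$ be a section of a bundle on $M^\circ$ which vanishes on $\Sigma$ and on $M^\circ\cap\partial U_c$. Consider an arc with $\mc G_K\cong G_0\otimes_kK$, where $G_0$ satisfies \eqref{general}. Then $\ord\sigma\geq\epsilon\ord\theta$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Assume first that $\mc G$ is locally free. Put $\Lambda=G_0\otimes_kR$ and
$$A_i=(\mc G\cap u^i\Lambda)/(\mc G\cap u^{i+1}\Lambda)\subset G_0.$$
These subsheaves increase from $0$ to $G_0$. If $A_i$ has rank $r$, then $u^i\Lambda\subset\mc G$ in codimension one, hence everywhere, and $A_i=G_0$. We may scale so that $\mc G\subset\Lambda$. Then $\Lambda/\mc G$ is filtered by the sheaves $G_0/A_i$ for $i\geq0$. Since $\Lambda\otimes T_0$ is acyclic,
$$\ord\theta={\rm length}\,H^1(\mc G\otimes T_0)=\chi((\Lambda/\mc G)\otimes T_0)=\sum_i\ex(A_i).$$

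Fix $0<j<r$, and suppose that $A_i$ has rank $j$ exactly for $a\leq i<b$, with $m=b-a>0$. Put $S_j=\sum_{a\leq i<b}\ex(A_i)$. By \eqref{general} we have $S_j\geq me_j$. It suffices to prove
\begin{equation}\label{goal}
\eta S_j\leq(1+10r\eta^{-2})\ord\sigma.
\end{equation}

\emph{Step 2.} Define a quotient $\mc Q$ of $\mc G/u^m\mc G$ by the exact sequence
$$0\to\mc G/(\mc G\cap u^a\Lambda)\xrightarrow{u^m}\mc G/(\mc G\cap u^b\Lambda)\to\mc Q\to0.$$
As a sheaf on $C$, it has $\ex(\mc Q)=S_j$. By elementary divisors, at the generic point of $C$ it is free of rank $j$ over $\mc O_C[u]/u^m$.

Let $\mc Q_l$ be $\mc Q/u^l\mc Q$ modulo $\mc O_C$-torsion, and let $D_l=\ker(\mc Q_l\to\mc Q_{l-1})$ for $1\leq l\leq m$. The $D_l$ are bundles of rank $j$ on $C$, and $u$ gives injections $D_l\to D_{l+1}$. So the numbers $x_l=\ex(D_l)$ are nonincreasing, and their sum is $\ex(\mc Q_m)\geq S_j$. Let $h$ be the number of indices with $x_l\geq(1-\eta)e_j$. Then
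\begin{equation}\label{first}
x_1+\cdots+x_h\geq S_j-(1-\eta)me_j\geq\eta S_j.
\end{equation}
In particular $h\geq1$.

Let $F$ be a line bundle of degree $f-1$ on $C$. The space $\Hom_{\mc O_C}(\mc Q_h,F)$ is the space of $\mc O_C[u]$-linear maps $\mc Q_h\to F\otimes_kK/R$. So it embeds in $\Hom(\mc G,F\otimes_kK/R)$. As $f-1-\mu\geq-(g-1)$, Lemma \ref{fitting} gives
\begin{equation}\label{second}
\ord\sigma\geq\sum_{l\leq h}\chi(D_l,F)\geq x_1+\cdots+x_h-2r(g-1)h.
\end{equation}

\emph{Step 3.} We claim that
\begin{equation}\label{third}
\ord\sigma\geq h\,\eta^2(g-1)/5.
\end{equation}
The $\mc O_C$-dual $\mc S$ of $\mc Q_h$ is a submodule of $\mc G^\vee/u^h\mc G^\vee$ which surjects onto $D_h^\vee$. Outside finitely many points it is locally free over $\mc O_C[u]/u^h$, with reduction $D_h^\vee$. At these points, replace it by the submodule generated by lifts of a basis of $D_h^\vee$. We get a locally free $\mc O_C[u]/u^h$-module $\mc S'\subset\mc S$ with reduction $D_h^\vee$. Deformations of bundles on $C$ are unobstructed, so $\mc S'$ lifts to a bundle on $C_R$.

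Apply Lemma \ref{FL} to the dual of the geometric generic fiber of this lift. After a finite extension $R'$ of $R$, we get a line bundle $F$ of degree $f-1-\deg J$ on $C_{R'}$, and a section of the lift twisted by $F$. Scale the section so that it is nonzero on the closed fiber. Modulo $u^h$ it gives a map $\varphi:\mc G_{R'}\to F/u^hF$, which generically generates a free module. The products of $\varphi$ with a basis of $H^0(J)$ span a free $R'/u^h$-submodule of rank $h^0(J)$ in $\Hom(\mc G_{R'},(F\otimes J)/u^h)$. Lemma \ref{fitting} over $R'$ and \eqref{special} now give \eqref{third}, since both sides are multiplied by the ramification index.

Together, \eqref{first}, \eqref{second} and \eqref{third} give \eqref{goal}. This proves the proposition when $\mc G$ is locally free. The same proof works over any algebraically closed extension of $k$.

\emph{Step 4.} In general $\mc G$ has some finite colength $\ell$ in the bundle $\mc G^{\vee\vee}$. We have $\ord\theta=\ell+\ell'$, where $\ell'={\rm length}\,H^1(\mc G^{\vee\vee}\otimes T_0)$. By \eqref{EL}, the quotient $\mc G^{\vee\vee}/\mc G$ deforms over $k[[z]]$ to a quotient supported at $\ell$ points with distinct nonzero $u$-coordinates $u_1,\ldots,u_\ell\in zk[[z]]$. The kernel is flat over $k[[u,z]]$ and has constant determinant. By Lemma \ref{smooth} it comes from a morphism $\Spec k[[u,z]]\to M^\circ$ which extends the arc.

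Each component of $\sigma$ becomes a power series in $u,z$. It vanishes at $u=u_i$, where the sheaf lies in $\partial U_c$. At $u=0$ it vanishes to order $\geq\epsilon\ell'$, by the locally free case over $\overline{k((z))}$. Setting $z=0$ gives $\ord\sigma\geq\ell+\epsilon\ell'\geq\epsilon\ord\theta$.
\end{proof}

\begin{theorem}\label{lefschetz}
There is $c_0$ such that the following holds for $c\geq c_0$, over every algebraically closed extension of $k$. For every numerically flat bundle $W$ on $U_c$, the map $H^0(U_c,W)\to H^0(\mc D_c,W)$ is bijective.
\end{theorem}
\begin{proof}
Take $\nu$ from Lemma \ref{fields}. Choose $n>\nu/\epsilon$ in Section \ref{section-B}, and then choose $c_0$ large. None of these choices depends on $W$, and they remain valid after extension of the ground field.

Injectivity is Lemma \ref{rigid}. Given $s$, take $t$ as in Proposition \ref{extend-frob} with $e$ minimal, and suppose that $e\geq1$. Let $\nabla$ be the canonical connection on $W^{(e)}$ and put $\alpha=\nabla t$. If $\alpha=0$, then $t$ is a Frobenius pullback by Cartier descent. As $\mc D_c$ is reduced, this contradicts minimality. So $\alpha\neq0$.

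On $\mc D_c$ and on $\mc B$ the section $t$ is a Frobenius pullback, so $\alpha$ pulls back to zero on both. By Lemmas \ref{fields} and \ref{zero}, we get a nonzero section $\sigma=\alpha(v)$ of $W^{(e)}\otimes\lambda^\nu$ which vanishes on $\partial U_c$ and on $\Sigma$.

Choose a general $E\in M^\circ$. It is a bundle, $\sigma(E)\neq0$, and $G_0=E|_C$ satisfies \eqref{general}. The fiber over $G_0$ has codimension $\dim M_C$, and $M_c\setminus M^\circ$ has much larger codimension. So the closure of this fiber contains a complete curve through $E$ which lies in $M^\circ$. Let $\Gamma$ be its normalization. Apply Proposition \ref{inequality} at each point of $\Gamma$. We find that $\sigma$ vanishes on a divisor of degree at least $\epsilon n(\lambda\cdot\Gamma)$. As $W^{(e)}$ is semistable of degree $0$ on $\Gamma$, this degree is at most $\nu(\lambda\cdot\Gamma)$. But $\lambda\cdot\Gamma>0$ by Proposition \ref{lambda}. This contradicts the choice of $n$, so $e=0$.
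\end{proof}

\section{Main Theorem}
Let $Y$ be a connected and reduced projective scheme with a closed point $y$. The numerically flat bundles on $Y$ form a neutral Tannakian category $\mc C^{\rm nf}(Y)$, with fiber functor $W\mapsto W_y$ \cite[Proposition 5.5]{La4}.

\begin{definition}
The $S$-fundamental group scheme $\pi^S(Y,y)$ is the affine group scheme attached to this Tannakian category.
\end{definition}

Its largest commutative quotient does not depend on $y$. Langer's product formula \cite[Theorem 4.1]{La5} states that $\pi^S$ of a product of complete varieties is the product of their $S$-fundamental group schemes. Fix $x\in X(k)$ and put $A=\pi^S(X,x)_{\rm ab}$. We view ${\rm Rep}(A)$ as a full subcategory of $\mc C^{\rm nf}(X)$.

\begin{theorem}\label{main}
Let $X$ be a connected smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. Fix an ample divisor $H$, a line bundle $L$ and an integer $r\geq2$. Let $M_c$ be the moduli space of semistable sheaves of rank $r$, determinant $L$ and second Chern class $c$. For $c\gg0$ there is an isomorphism $\pi^S(X)_{\rm ab}\xrightarrow{\sim}\pi^S(M_c)$.
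\end{theorem}
\begin{proof}
Take $c_0$ as in Theorem \ref{lefschetz} and fix a bundle $E_0\in U_{c_0}$. Choose $m$ so that \eqref{serre} exists for $E_0$ and for a general $E\in U_{c_0}$. Fix the sequence for $E_0$, and order the $N$ points of $Z_0$. Let $c=c_0+d$ with $d\geq N+2$. Define a tensor functor
$$\Phi:\mc C^{\rm nf}(M_c)\to\mc C^{\rm nf}(X),\qquad\Phi(W)=W_d|_{\{E_0\}\times X\times\{x\}^{d-1}}.$$
By \eqref{chain} it is compatible with fiber functors, for a suitable base point of $M_c$. We show that it is an equivalence onto ${\rm Rep}(A)$.

\emph{Step 1. The functor lands in ${\rm Rep}(A)$.} For $E\in U_{c_0}$, the bundle $W_d|_{\{E\}\times X^d}$ is a representation of $\pi^S(X,x)^d$. By Lemma \ref{symmetry}, $S_d$ acts trivially on its fiber at $(x,\ldots,x)$. So the $d$ factors act by the same representation. They commute with each other, so the action factors through the product map $\pi^S(X,x)^d\to A$, as in \cite[\S4]{PS}.

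Thus $\Phi(W)\in{\rm Rep}(A)$. Moreover, the sections of $W_d$ on $\{E\}\times X^d$ are the $A$-invariants. They are $S_d$-invariant, and they restrict bijectively to $\{E\}\times\{z\}\times X^{d-j}$ for any $z\in X^j$ with $j<d$. All this holds for geometric points $E$ as well.

\emph{Step 2. The functor is fully faithful.} Using internal Homs, it suffices to show that $H^0(M_c,W)=H^0(X,\Phi(W))$. By normality of $M_c$, Theorem \ref{lefschetz}, Lemma \ref{families} and Proposition \ref{descent},
$$H^0(M_c,W)=H^0(U_c,W)=H^0(U_{c-1}\times X,W_1)=\cdots=H^0(U_{c_0}\times X^d,W_d).$$
By Step 1 and Lemma \ref{families}, the last space equals
$$V=H^0(U_{c_0}\times\{Z_0\}\times X^{d-N},W_d).$$
By Lemma \ref{rigid} it injects into $V_0=H^0(\{E_0\}\times X^d,W_d)=H^0(X,\Phi(W))$. So it suffices to construct an injective linear map $V_0\to V$.

Let $K$ be the function field of $U_{c_0}\times X^{d-N}$, with generic point $(E,y)$. Let $K'$ be the function field of the Severi--Brauer variety over $K$ of maps $\mc O(-mH)^{r-1}\to E$ up to scalars. Then $K$ is algebraically closed in $K'$. The sheaves $E^\flat$ and $E_0^\flat$ and the line \eqref{line} are defined over $K'$.

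Let $s\in V_0$. By \eqref{chain} its value at $(Z,y)$ is a vector in $W_{E_0^\flat}$. This vector does not depend on the ordering of $Z$, so it is defined over $K'$. Transport it along \eqref{line} to get
$$s'\in W_{E^\flat}=(W_d)_{(E,Z_0,y)}\otimes_KK'.$$

The space of chains is proper over $U_{c_0}\times X^d$. So $s(Z,y)$ is integral for every divisorial valuation of $K'$ over $k$. By Lemma \ref{integral}, applied to the projective variety $M_c$, so is $s'$. If the valuation has a center on $U_{c_0}\times X^{d-N}$, then the lattices given by $W$ and by $W_d$ agree, again by properness.

First use the valuations which are trivial on $K$. They show that the coordinates of $s'$ are algebraic over $K$, so they lie in $K$. Then use valuations lying over the prime divisors of $U_{c_0}\times X^{d-N}$. They show that $s'$ has no poles. So $s'\in V$, and $s\mapsto s'$ is the required injection.

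\emph{Step 3. Every representation of $A$ occurs.} Let $V$ be an indecomposable representation of $A$. The image of the dual algebra $\mc O(A)^*$ in ${\rm End}(V)$ is a finite local commutative $k$-algebra $R$. The group scheme $A$ acts through a character $A_R\to\mb G_{m,R}$. This character gives a line bundle $\mc L$ on $X_R$ with numerically trivial reduction. The bundle on $X$ attached to $V$ is $\mc L\otimes_RV$.

By Proposition \ref{lambda}, $\lambda(\mc L)$ is a line bundle on $M_c\times\Spec R$. Every curve in $M_c$ carries a family of semistable sheaves after a finite cover. So the reduction of $\lambda(\mc L)$ is numerically trivial, by Grothendieck--Riemann--Roch. Hence $W=\lambda(\mc L)\otimes_RV$ is an iterated extension of numerically trivial line bundles, and is numerically flat.

Compute $\lambda(\mc L)$ on the space of chains starting at $E_0$. The constant sheaf $E_0$ contributes a trivial bundle, and the $i$th quotient contributes $\mc L_{x_i}$. Therefore $\Phi(W)\cong\mc L\otimes_RV$.

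So $\Phi$ is an equivalence onto ${\rm Rep}(A)$, and the theorem follows from Tannaka duality.
\end{proof}

The group scheme $\pi^N$ is the largest profinite quotient of $\pi^S$, and $\pi^{\et}$ is its largest pro-\'etale quotient \cite[\S6]{La4}. Also $H^1(Y,\mc O)=\Hom(\pi^S(Y),\mb G_a)$, because an extension of $\mc O$ by $\mc O$ is numerically flat. This gives our last result.

\begin{corollary}\label{main-cor}
For $c\gg0$ we have $\pi^N(M_c)\cong\pi^N(X)_{\rm ab}$, $\pi^{\et}(M_c)\cong\pi^{\et}(X)_{\rm ab}$ and $H^1(M_c,\mc O)\cong H^1(X,\mc O)$.
\end{corollary}

\end{document}
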